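\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\vr_\ep}
\newcommand{\ovr}{\overline{\vr}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vu_\ep}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\vsig}{\boldsymbol{\sigma}}
\newcommand{\Ome}{\Omega_\ep}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\DC}{C^\infty_c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\res}{\mathrm{res}}

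\title{The low Mach number limit on varying domains\\ without boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weak solutions of the barotropic Navier--Stokes system with Mach number $\ep\to0$ and ill-prepared data, on domains $\Ome$ approaching an exterior domain $\Omega$. We prove that the velocities converge strongly on compact sets to a solution of the incompressible system under two hypotheses: compact subsets of $\Omega$ eventually lie in $\Ome$, and Sobolev functions on $\Omega$ can be recovered from $\Ome$. No smoothness of the boundaries is assumed. In particular, the curvature condition of Feireisl, Karper, Kreml and Stebel can be removed. Neither hypothesis can be dropped. Acoustic waves decay locally under the first one alone, but we construct smooth exterior domains with slip boundaries on which the velocity oscillates at frequency $\ep^{-1/2}$ and does not converge strongly on any ball outside a fixed bounded set.
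\end{abstract}

\section{Introduction}

The equations of an incompressible fluid describe slow motions of a compressible one, and one would like this approximation to be insensitive to the fine structure of the walls. We examine this question for the scaled \emph{Navier--Stokes system}
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\nabla p(\vr)=\mu\Div\D\vu,\label{i2}\\
\D\vu=\nabla\vu+\nabla^t\vu-\tfrac23\Div\vu\,\mathbb I,\qquad\mu>0,\label{i3}
\end{gather}
posed in $(0,T)\times\Ome$, where the domain $\Ome\subset\R^3$ changes with the Mach number $\ep$. The density $\vr$ tends to a constant $\ovr>0$ and the velocity $\vu$ to zero at infinity. The model boundary condition is \emph{complete slip},
\begin{equation}\label{i4}
\vu\cdot\vc n=0,\qquad(\D\vu\,\vc n)\times\vc n=0\quad\text{on }\partial\Ome .
\end{equation}

For ill-prepared data the velocity carries acoustic waves of frequency $1/\ep$, and the main issue is its strong convergence. In a fixed bounded domain with slip these waves persist, see Lions and Masmoudi \cite{LM}. They disperse in the whole space (Desjardins and Grenier \cite{DG}) and in fixed smooth unbounded domains without trapped modes (Feireisl \cite{F}).

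Varying domains were treated by Feireisl, Karper, Kreml and Stebel \cite{FKKS}. They proved strong local convergence for exterior $C^2$ domains that satisfy a uniform cone condition and an interior and exterior ball condition with radius $\ep^\beta$, provided that $\beta<1/4$. The extension to heat-conducting fluids by Wr\'oblewska-Kami\'nska \cite{W} has the same restriction. More irregular perturbations are allowed by Bella, Feireisl and Oschmann \cite{BFO}, but for well-prepared data and no-slip conditions in bounded domains; see also \cite{BLMO}.

The restriction on $\beta$ comes from the treatment of the acoustic system
\begin{equation}\label{i5}
\ep\partial_tr+\Div\vc V=0,\qquad\ep\partial_t\vc V+p'(\ovr)\nabla r=\text{small terms},
\end{equation}
satisfied by $r=(\vr-\ovr)/\ep$ and $\vc V=\vr\vu$. In \cite{FKKS} this system is solved by means of the Neumann Laplacian of $\Ome$. Elliptic estimates then lose a factor $\ep^{-2\beta}$, while dispersion gains only $\ep^{1/2}$.

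We show that no curvature condition is needed, and we determine what goes wrong when all hypotheses on the boundaries are abandoned.
\begin{itemize}
\item The velocities converge strongly whenever $\Ome\to\Omega$ in the sense of conditions (D1), (D2) below (Theorem \ref{T1}). The limit may be any exterior domain, or any other domain without standing waves of finite energy. Impermeability is the only boundary condition used.
\item Acoustic waves decay locally in exterior domains with no hypothesis at all on the boundaries (Theorem \ref{T2}).
\item In that generality, strong convergence of the velocities is nevertheless false, and neither (D1) nor (D2) can be omitted from Theorem \ref{T1} (Theorem \ref{T3}).
\end{itemize}

For the first two results we never solve \eqref{i5}. We take the Fourier transform in time and observe that, when the \emph{limit} domain has no standing waves, the Hahn--Banach theorem supplies suitable test functions for each frequency. Finitely many of them are enough, and they are chosen before $\ep\to0$. The idea of combining a frequency analysis in time with the absence of $L^2$ eigenfunctions is due to M\'etivier and Schochet \cite{MS}, who used microlocal defect measures; see Alazard \cite{A} for exterior domains.

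The counterexample is a bundle of thin, slightly wavy fibres that acts on the flow as a stiff spring. It uses the fact that thin cylinders of negligible volume can have large capacity, familiar from Cioranescu and Murat \cite{CM}.

Section \ref{m} contains the hypotheses and the results, and Section \ref{ub} the energy bounds. The acoustic equation is derived in Section \ref{ae}, and its standing waves are analysed in Section \ref{sw}. Section \ref{co} completes the proofs of convergence. The counterexample is constructed in Section \ref{ex}.

\section{Preliminaries and main results}\label{m}

As in \cite{FKKS}, we assume that
\begin{equation}\label{m1}
p\in C[0,\infty)\cap C^1(0,\infty),\quad p'>0,\quad\lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}=p_\infty>0,\quad\gamma>\frac32 .
\end{equation}
The relative potential energy $\mathcal P$ is defined by $\mathcal P''(\vr)=p'(\vr)/\vr$ and $\mathcal P(\ovr)=\mathcal P'(\ovr)=0$. The initial data satisfy
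\begin{equation}\label{m2}
\vr_{0,\ep}=\ovr+\ep r_{0,\ep},\quad\|r_{0,\ep}\|_{(L^2\cap L^\infty)(\R^3)}\le c,\quad\vu_{0,\ep}\to\vu_0\ \text{weakly in }L^2(\R^3).
\end{equation}
A \emph{domain} is a connected open subset of $\R^3$. It is \emph{exterior} if its complement is bounded. We do not distinguish spaces of scalar and vector functions in the notation.

\subsection{Weak solutions}

Let $\Ome$ be any domain. A pair $\vr\ge0$, $\vu\in L^2(0,T;W^{1,2}_{\rm loc}(\Ome))$ is a \emph{weak solution} if the following hold.
\begin{itemize}
\item For all $\phi\in\DC([0,T)\times\R^3)$,
\begin{equation}\label{m3}
\int_0^T\!\!\int_{\Ome}(\vr\,\partial_t\phi+\vr\vu\cdot\nabla\phi)\dx\dt=-\int_{\Ome}\vr_{0,\ep}\phi(0)\dx .
\end{equation}
\item For all $\vphi\in\DC([0,T)\times\Ome)$,
\begin{multline}\label{m4}
\int_0^T\!\!\int_{\Ome}\Big(\vr\vu\cdot\partial_t\vphi+(\vr\vu\otimes\vu-\mu\D\vu):\nabla\vphi+\frac{p(\vr)}{\ep^2}\Div\vphi\Big)\dx\dt\\
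=-\int_{\Ome}\vr_{0,\ep}\vu_{0,\ep}\cdot\vphi(0)\dx .
\end{multline}
\item For a.a.\ $t\in(0,T)$,
\begin{equation}\label{m5}
\int_{\Ome}\Big(\frac{\vr|\vu|^2}2+\frac{\mathcal P(\vr)}{\ep^2}\Big)(t)+\frac\mu2\int_0^t\!\!\int_{\Ome}|\D\vu|^2\le\int_{\Ome}\Big(\frac{\vr_{0,\ep}|\vu_{0,\ep}|^2}2+\frac{\mathcal P(\vr_{0,\ep})}{\ep^2}\Big).
\end{equation}
\end{itemize}
The only boundary condition in this definition is impermeability, expressed by \eqref{m3}. It therefore covers finite energy solutions with complete slip, no slip, or Navier slip with any non-negative friction coefficient.

Suppose that $\partial\Ome$ is of class $C^2$. A weak solution is a \emph{slip solution} if, in addition, $\vu\in L^2(0,T;W^{1,2}(\Ome))$, $\vu\cdot\vc n=0$ on $\partial\Ome$, and \eqref{m4} holds for all $\vphi\in\DC([0,T)\times\overline\Omega_\ep)$ with $\vphi\cdot\vc n=0$. The solutions considered in \cite{FKKS} are of this kind. For the existence theory see \cite{L,FNP,NS}.

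\subsection{Admissible domains}\label{dc}

Our hypotheses on the convergence of $\Ome$ to a domain $\Omega$ are the following.
\begin{description}
\item[(D1)] Every compact $K\subset\Omega$ is contained in $\Ome$ for all small $\ep$.
\item[(D2)] For every $\phi\in W^{1,2}(\Omega)$ there are $\phi_\ep\in\DC(\R^3)$ such that
\[
1_{\Ome}(\phi_\ep,\nabla\phi_\ep)\to1_\Omega(\phi,\nabla\phi)\ \text{ in }L^2(\R^3),\qquad\ep\|\phi_\ep\|_{W^{1,\infty}(\Ome)}\to0 .
\]
\end{description}
Apart from the growth restriction, (D2) is the recovery condition in the Mosco convergence associated with the Neumann problem. It is satisfied whenever
\begin{equation}\label{dc1}
1_{\Ome}\to1_\Omega\ \text{in }L^1_{\rm loc}(\R^3)\quad\text{and}\quad\DC(\R^3)|_\Omega\ \text{is dense in }W^{1,2}(\Omega).
\end{equation}
Indeed, we may take $\phi_\ep=\phi$ for $\phi\in\DC(\R^3)$, and the general case follows by a diagonal argument. The density in \eqref{dc1} holds if $\partial\Omega$ is locally the graph of a continuous function \cite[Theorem 3.22]{AF}. It also holds for every Sobolev extension domain.

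Note that \eqref{dc1} involves no regularity of $\partial\Ome$. It allows arbitrary roughness in a layer of vanishing thickness, and obstacles of any shape shrinking to a point. It also allows truncation of $\Omega$ at a radius that tends to infinity arbitrarily slowly, whereas \cite{W} requires a radius much larger than $1/\ep$.

To include limit domains that are not exterior, we introduce a Liouville property.
\begin{description}
\item[(L)] Let $\nu\ge0$ and $h\in W^{1,2}_{\rm loc}(\Omega)$, with $\nabla h\in L^2(\Omega)$ and $\nu h\in L^2(\Omega)$. If
\[
\int_\Omega\nabla h\cdot\nabla\phi\dx=\nu\int_\Omega h\phi\dx\quad\text{for all }\phi\in W^{1,2}(\Omega),
\]
then $\nabla h=0$.
\end{description}
Every exterior domain has this property, see Lemma \ref{Lext}.

\subsection{Main results}

\begin{Theorem}\label{T1}
Let $\Omega$ be an exterior domain or, more generally, a domain with property {\rm(L)}. Let the domains $\Ome$ satisfy {\rm(D1)} and {\rm(D2)}. Assume \eqref{m1}, \eqref{m2}, and let $(\vre,\vue)$ be weak solutions in $(0,T)\times\Ome$. Then
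\begin{equation}\label{mm1}
\operatorname*{ess\,sup}_{t\in(0,T)}\|\vre(t)-\ovr\|_{(L^2+L^q)(\Ome)}\le c\,\ep\quad\text{for }1\le q\le\min\{\gamma,2\},
\end{equation}
and, along a subsequence,
\begin{equation}\label{mm2}
\vue\to\vc U\quad\text{strongly in }L^2((0,T)\times K)\ \text{ for every compact }K\subset\Omega .
\end{equation}
The limit $\vc U\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;W^{1,2}_{\rm loc}(\Omega))$ solves the incompressible Navier--Stokes system with an impermeable boundary, in the sense that
\begin{equation}\label{mm3}
\int_\Omega\vc U(t)\cdot\nabla\phi\dx=0\quad\text{for a.a.\ }t\text{ and all }\phi\in W^{1,2}(\Omega),
\end{equation}
and
\begin{equation}\label{mm4}
\int_0^T\!\!\int_\Omega\big(\ovr\,\vc U\cdot\partial_t\vphi+(\ovr\,\vc U\otimes\vc U-\mu\nabla\vc U):\nabla\vphi\big)\dx\dt=-\int_\Omega\ovr\,\vc H[\vu_0]\cdot\vphi(0)\dx
\end{equation}
for all solenoidal $\vphi\in\DC([0,T)\times\Omega)$. Here $\vc H$ is the Helmholtz projection in $L^2(\Omega)$.
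\end{Theorem}

In the setting of \cite{FKKS} we obtain the following.

\begin{Corollary}\label{C1}
Let $\Ome$ be exterior $C^2$ domains whose complements lie in a fixed ball and which satisfy a uniform cone condition. Assume \eqref{m1}, \eqref{m2}, and let $(\vre,\vue)$ be slip solutions. Then the conclusions of \cite[Theorem 2.1]{FKKS} hold without any ball condition. Moreover, along the subsequence, $1_{\Ome}\vue\to1_\Omega\vc U$ in $L^2((0,T)\times B)$ for every ball $B\subset\R^3$.
\end{Corollary}

Condition (D1) alone says nothing about what happens inside the complement of $\Omega$. It is still enough for the decay of acoustic waves.

\begin{Theorem}\label{T2}
Let $\Omega$ be an exterior domain and assume {\rm(D1)}, \eqref{m1}, \eqref{m2}. Then any weak solutions satisfy
\[
\int_\Omega\frac{\vre-\ovr}{\ep}\,g\dx\to0,\qquad\int_\Omega\vre\vue\cdot\nabla g\dx\to0\quad\text{in }L^2(0,T)
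\]
for every $g\in\DC(\Omega)$.
\end{Theorem}

One might therefore expect \eqref{mm2} to hold for all exterior domains, at least away from the obstacles. This is not so.

\begin{Theorem}\label{T3}
Let $\ovr=1$, $p(\vr)=\vr^\gamma/\gamma$ with $\gamma>3$, and $\ep=n^{-2}$, $n\in\mathbb N$. There are exterior domains
\[
\Omega'\subset\Omega_n\subset\Omega_0,\qquad|\Omega_0\setminus\Omega_n|\to0,
\]
with $\Omega_n$ and $\Omega_0$ of class $C^\infty$, and a smooth solenoidal field $\vc v\in L^2(\Omega_0)$, with the following property. If $(\vr_n,\vu_n)$ are slip solutions in $(0,T)\times\Omega_n$ with initial data $(1,\vc v)$, and $K\subset\Omega'$ is any closed ball, then no subsequence of $\vu_n$ converges in $L^2((0,T)\times K)$.
\end{Theorem}

This family satisfies (D1) with $\Omega=\Omega'$, and it satisfies (D2) with $\Omega=\Omega_0$ by \eqref{dc1}. Thus neither hypothesis of Theorem \ref{T1} can be deleted, even for smooth domains and fixed smooth data. We do not claim that (D1) and (D2) are necessary for each individual family, and our construction does not cover $3/2<\gamma\le3$.

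\section{Uniform bounds}\label{ub}

Put $r_\ep=(\vre-\ovr)/\ep$ and $\vc V_\ep=\vre\vue$. Following \cite{FN}, we write $[h]_\ess=h\,1_{\{\ovr/2\le\vre\le2\ovr\}}$ and $[h]_\res=h-[h]_\ess$.

By \eqref{m1}, $\mathcal P(\vr)\ge c(\vr-\ovr)^2$ on $[\ovr/2,2\ovr]$, and $\mathcal P(\vr)\ge c(1+\vr^\gamma)$ outside this interval. The right-hand side of \eqref{m5} is bounded by \eqref{m2}. Hence, uniformly for a.a.\ $t$ and with all norms taken over $\Ome$,
\begin{gather}
\|\sqrt{\vre}\vue\|_{L^2}+\|[r_\ep]_\ess\|_{L^2}+\|[\vc V_\ep]_\ess\|_{L^2}\le c,\qquad\|[1+\vre^\gamma]_\res\|_{L^1}\le c\,\ep^2,\label{ub1}\\
\|[r_\ep]_\res\|_{L^1}+\|[\vc V_\ep]_\res\|_{L^1}\le c\,\ep,\qquad\int_0^T\|\D\vue\|_{L^2}^2\dt\le c.\label{ub2}
\end{gather}
For $[\vc V_\ep]_\res$ we used the Cauchy--Schwarz inequality. These bounds imply \eqref{mm1}.

Next, let $K\subset\Omega$ be compact and assume (D1). Then
\begin{equation}\label{ub3}
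\frac{p(\vre)-p(\ovr)}\ep-p'(\ovr)r_\ep\to0\quad\text{in }L^\infty(0,T;L^1(K)).
\end{equation}
Indeed, the residual part is $O(\ep)$ in $L^1$. The essential part is $o(1)|r_\ep|$ where $|r_\ep|\le\ep^{-1/2}$, and it is bounded by $c\sqrt\ep\,[r_\ep]_\ess^2$ elsewhere.

We use Korn's inequality in the following form \cite[Chapter 10]{FN}. If $Q$ is a bounded Lipschitz domain and $M\subset Q$ has measure at least $m>0$, then
\begin{equation}\label{korn}
\|\vu\|_{W^{1,2}(Q)}\le c(Q,m)\big(\|\D\vu\|_{L^2(Q)}+\|\vu\|_{L^2(M)}\big).
\end{equation}
The kernel of $\D$ is the space of conformal Killing fields, which are polynomials of degree at most two. Taking $M=\{x\in Q:\vre\ge\ovr/2\}$, we get for small $\ep$
\begin{equation}\label{ub4}
\|\vue\|_{L^2(0,T;W^{1,2}(Q))}\le c(Q)\quad\text{for every ball }Q\Subset\Omega .
\end{equation}

\section{The acoustic equation}\label{ae}

We assume (D1) throughout Sections \ref{ae}--\ref{co}. Let $\mathcal H=L^2(\Omega;\mathbb C\times\mathbb C^3)$, equipped with the bilinear pairing
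\[
\langle(r,\vc V),(\phi,\vphi)\rangle=\int_\Omega(r\phi+\vc V\cdot\vphi)\dx .
\]
Extend $([r_\ep]_\ess,[\vc V_\ep]_\ess)$ by zero outside $\Ome$, and let $X_\ep$ be the restriction of this pair to $\Omega$. By \eqref{ub1}, $X_\ep$ is bounded in $L^\infty(0,T;\mathcal H)$.

We treat two cases together. For Theorem \ref{T1} we set $\mathcal T=W^{1,2}(\Omega)$, and to $\phi\in\mathcal T$ we associate the functions $\phi_\ep$ from (D2). For Theorem \ref{T2} we set $\mathcal T=\DC(\Omega)$ and $\phi_\ep=\phi$. Test functions may be complex. Define
\[
\mathcal Y=\mathcal T\times\DC(\Omega;\mathbb C^3),\qquad A(\phi,\vphi)=\big(p'(\ovr)\Div\vphi,\nabla\phi\big),
\]
and let $\mathcal S$ be the space of pairs $(0,\vsig)$ with $\vsig\in\DC(\Omega;\mathbb C^3)$, $\Div\vsig=0$.

\begin{Lemma}\label{Lae}
For $Y=(\phi,\vphi)\in\mathcal Y$, the function $y_\ep(t)=\int_{\Ome}(r_\ep\phi_\ep+\vc V_\ep\cdot\vphi)\dx$ belongs to $W^{1,2}(0,T)$ for small $\ep$, and
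\begin{equation}\label{ae1}
y_\ep-\langle X_\ep,Y\rangle\to0,\qquad\ep y_\ep'-\langle X_\ep,AY\rangle\to0\quad\text{in }L^2(0,T).
\end{equation}
If $Y\in\mathcal S$ (with $\phi_\ep=0$), then $y_\ep$ is bounded in $W^{1,2}(0,T)$.
\end{Lemma}

\begin{proof}
By (D1), $\vphi$ is admissible in \eqref{m4} for small $\ep$. Together with \eqref{m3}, this gives
\[
\ep y_\ep'=\int_{\Ome}\Big(\vc V_\ep\cdot\nabla\phi_\ep+\frac{p(\vre)-p(\ovr)}\ep\Div\vphi\Big)\dx+\ep\int_{\Ome}(\vre\vue\otimes\vue-\mu\D\vue):\nabla\vphi\dx .
\]
The last integral is bounded in $L^2(0,T)$, which proves the final assertion.

In the other terms, and in $y_\ep$, we first linearize the pressure by \eqref{ub3}. By \eqref{ub2}, the residual parts of $r_\ep$ and $\vc V_\ep$ contribute at most
\[
c\,\ep\big(\|\phi_\ep\|_{W^{1,\infty}(\Ome)}+\|\vphi\|_{W^{1,\infty}}\big)\to0 .
\]
The essential parts are bounded in $L^2$. Hence replacing $1_{\Ome}(\phi_\ep,\nabla\phi_\ep)$ by $1_\Omega(\phi,\nabla\phi)$ causes an error that tends to zero uniformly in time.
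\end{proof}

\section{Standing waves in the limit domain}\label{sw}

\begin{Lemma}\label{Lext}
Every exterior domain has property {\rm(L)}.
\end{Lemma}

\begin{proof}
Suppose that $\Omega\supset\{|x|\ge d\}$. If $\nu>0$, then $h$ is an $L^2$ solution of $\Delta h+\nu h=0$. By Rellich's theorem \cite{R}, such a solution vanishes for $|x|>d$. Since $h$ is analytic and $\Omega$ is connected, $h=0$.

Let $\nu=0$. We may assume that $h$ is real and, after subtracting a constant, that $h\in L^6(\{|x|>d\})$ \cite[Theorem II.6.1]{G}. Let $h_M=\max\{-M,\min\{h,M\}\}$. Let $\chi_R=\chi(\cdot/R)$, where $0\le\chi\in\DC(\R^3)$ equals one on the unit ball. Testing with $\chi_Rh_M\in W^{1,2}(\Omega)$, we get for $R>d$
\[
\int_\Omega\chi_R|\nabla h_M|^2\dx\le\|h\|_{L^6(\{|x|>R\})}\|\nabla h\|_{L^2(\Omega)}\|\nabla\chi\|_{L^3}.
\]
The right-hand side tends to zero as $R\to\infty$. Thus $\nabla h_M=0$ for every $M$.
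\end{proof}

For $\lambda\in\R$, let $\mathcal N_\lambda\subset\mathcal H$ be the annihilator of the subspace $(\ii\lambda-A)\mathcal Y+\mathcal S$. If $(r,\vc V)\in\mathcal N_\lambda$, then
\begin{equation}\label{sw1}
\ii\lambda\vc V+p'(\ovr)\nabla r=0\ \text{ in }\mathcal D'(\Omega),\qquad\int_\Omega\vc V\cdot\nabla\phi\dx=\ii\lambda\int_\Omega r\phi\dx\quad(\phi\in\mathcal T).
\end{equation}
Moreover, $\vc V$ annihilates the solenoidal test fields. By de Rham's theorem, $\vc V=\nabla h$ with $h\in W^{1,2}_{\rm loc}(\Omega)$.

\begin{Lemma}\label{Lsw}
Let $\lambda\in\R$ and $(r,\vc V)\in\mathcal N_\lambda$.
\begin{itemize}
\item[\rm(a)] If $\mathcal T=W^{1,2}(\Omega)$ and {\rm(L)} holds, then $\vc V=0$.
\item[\rm(b)] If $\mathcal T=\DC(\Omega)$ and $\Omega$ is exterior, then $r=0$ and $\Div\vc V=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $\lambda\ne0$, we may take $h=\ii p'(\ovr)r/\lambda\in L^2(\Omega)$. Thus, for every $\lambda$, \eqref{sw1} gives
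\[
\int_\Omega\nabla h\cdot\nabla\phi\dx=\nu\int_\Omega h\phi\dx\quad(\phi\in\mathcal T),\qquad\nu=\lambda^2/p'(\ovr).
\]
This proves (a).

In case (b) with $\lambda\ne0$, Rellich's theorem and analyticity give $h=0$ as in Lemma \ref{Lext}; that argument uses only the equation in the interior. If $\lambda=0$, then \eqref{sw1} says that $\Div\vc V=0$ and that $r$ is constant. Since $r\in L^2(\Omega)$, it vanishes.
\end{proof}

\section{Local decay of acoustic waves and convergence}\label{co}

Passing to a subsequence, we may assume that
\begin{equation}\label{co0}
X_\ep\to X=(r,\ovr\,\vc U)\quad\text{weakly-* in }L^\infty(0,T;\mathcal H).
\end{equation}
The limit in \eqref{ae1} shows that $\langle X,AY\rangle=0$ a.e.\ in $(0,T)$ for each $Y\in\mathcal Y$. Hence, by separability,
\begin{equation}\label{co00}
\nabla r=0,\qquad\int_\Omega\vc U\cdot\nabla\phi\dx=0\quad\text{for a.a.\ }t\text{ and all }\phi\in\mathcal T .
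\end{equation}

\subsection{Compactness in time}

\begin{Lemma}\label{Lct}
Let $F\in\DC(\Omega;\mathbb C\times\mathbb C^3)$ annihilate $\mathcal N_\lambda$ for every $\lambda\in\R$. Then $\langle X_\ep,F\rangle\to\langle X,F\rangle$ strongly in $L^2(0,T)$.
\end{Lemma}

\begin{proof}
The functions $\langle X_\ep,F\rangle$ are uniformly bounded. It is therefore enough to prove the convergence after multiplication by an arbitrary $\zeta\in\DC(0,T)$.

Let $Z_\ep(\tau)$ be the Fourier transform in time of $\zeta X_\ep$. By Plancherel's theorem, $Z_\ep$ is bounded in $L^2(\R;\mathcal H)$. By \eqref{co0}, the functions $\langle Z_\ep,F\rangle$ converge pointwise and boundedly, hence in $L^2(-M,M)$ for each $M$. It remains to prove that
\begin{equation}\label{co1}
\lim_{M\to\infty}\limsup_{\ep\to0}\|\langle Z_\ep,F\rangle\|_{L^2(|\tau|>M)}=0 .
\end{equation}

For $Y\in\mathcal Y$, Lemma \ref{Lae} gives
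\[
\widehat{\zeta y_\ep}-\langle Z_\ep,Y\rangle\to0,\qquad\ii\ep\tau\,\widehat{\zeta y_\ep}-\langle Z_\ep,AY\rangle\to0\quad\text{in }L^2(\R).
\]
Consequently, for any fixed $\Lambda>0$,
\begin{gather}
\|\langle Z_\ep,(\ii\ep\tau-A)Y\rangle\|_{L^2(|\ep\tau|\le\Lambda)}\to0,\label{co2}\\
\limsup_{\ep\to0}\|\langle Z_\ep,Y\rangle\|_{L^2(|\ep\tau|>\Lambda)}\le c\,\|AY\|_{\mathcal H}/\Lambda .\label{co3}
\end{gather}
For $S\in\mathcal S$, the last assertion of Lemma \ref{Lae} yields
\begin{equation}\label{co4}
\limsup_{\ep\to0}\|\langle Z_\ep,S\rangle\|_{L^2(|\tau|>M)}\le c(S)/M .
\end{equation}

Fix $\delta>0$ and $\Lambda>0$. By the Hahn--Banach theorem, $F$ lies in the closure of $(\ii\lambda-A)\mathcal Y+\mathcal S$ for each real $\lambda$. For fixed $Y$ and $S$, the inequality $\|F-(\ii\lambda-A)Y-S\|_{\mathcal H}<\delta$ defines an open set of $\lambda$. By compactness, there are a partition of $[-\Lambda,\Lambda]$ into finitely many Borel sets $I_j$ and elements $Y_j\in\mathcal Y$, $S_j\in\mathcal S$, all independent of $\ep$, such that
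\[
\|F-(\ii\lambda-A)Y_j-S_j\|_{\mathcal H}<\delta\quad\text{for }\lambda\in I_j .
\]
Whenever $\ep\tau\in I_j$, we thus have
\[
|\langle Z_\ep(\tau),F\rangle|\le\delta\|Z_\ep(\tau)\|_{\mathcal H}+|\langle Z_\ep(\tau),(\ii\ep\tau-A)Y_j\rangle|+|\langle Z_\ep(\tau),S_j\rangle| .
\]
We use \eqref{co2} and \eqref{co4} for $|\ep\tau|\le\Lambda$, and \eqref{co3} with $Y=F$ for $|\ep\tau|>\Lambda$. The result is
\[
\limsup_{\ep\to0}\|\langle Z_\ep,F\rangle\|_{L^2(|\tau|>M)}\le c\,\delta+\frac{c\,\|AF\|_{\mathcal H}}\Lambda+\frac1M\sum_jc(S_j).
\]
Letting $M\to\infty$, and then $\delta\to0$ and $\Lambda\to\infty$, we obtain \eqref{co1}.
\end{proof}

\subsection{Proofs of the convergence results}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\mathcal T=\DC(\Omega)$. By Lemma \ref{Lsw}(b), Lemma \ref{Lct} applies to $F=(g,0)$ and to $F=(0,\nabla g)$. In both cases the limit is zero by \eqref{co00}, since a constant in $L^2(\Omega)$ vanishes. The limit does not depend on the subsequence, and the residual parts are negligible by \eqref{ub2}.
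\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\mathcal T=W^{1,2}(\Omega)$, so that \eqref{co00} gives \eqref{mm3}. Let $Q\Subset\Omega$ be a ball. By \eqref{ub1} and \eqref{ub4},
\[
\ovr\vue-[\vc V_\ep]_\ess=(\ovr-[\vre]_\ess)\vue\to0\quad\text{in }L^2(0,T;L^1(Q)).
\]
Hence $\vue\to\vc U$ weakly in $L^2(0,T;W^{1,2}(Q))$. By Lemma \ref{Lsw}(a), Lemma \ref{Lct} applies to $F=(0,\vc w)$ for any $\vc w\in\DC(Q)$. Therefore
\begin{equation}\label{co5}
\int_Q(\vue-\vc U)\cdot\vc w\dx\to0\quad\text{in }L^2(0,T).
\end{equation}
The embedding $W^{1,2}(Q)\subset L^2(Q)$ is compact. Thus for each $\delta>0$ there are finitely many $\vc w_j\in\DC(Q)$ such that
\[
\|\vu\|_{L^2(Q)}\le\delta\|\vu\|_{W^{1,2}(Q)}+\sum_j\Big|\int_Q\vu\cdot\vc w_j\dx\Big|\quad\text{for all }\vu\in W^{1,2}(Q).
\]
Applied to $\vue-\vc U$, this inequality and \eqref{co5} give \eqref{mm2}.

Finally, $\vre\to\ovr$ in $L^\infty(0,T;L^{3/2}(Q))$, and $\vue$ is bounded in $L^2(0,T;L^6(Q))$. It follows that $\vre\vue\otimes\vue\to\ovr\,\vc U\otimes\vc U$ in $L^1((0,T)\times Q)$. We may now pass to the limit in \eqref{m4} for solenoidal $\vphi$. Since $\vu_0-\vc H[\vu_0]$ is orthogonal to $\vphi(0)$, this gives \eqref{mm4}.
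\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We use consequences of the cone condition recalled in \cite[Section 2.2]{FKKS}, none of which involves the ball condition. A subsequence of $\Ome$ converges to a Lipschitz exterior domain $\Omega$, in measure and in the sense of (D1). Furthermore, the extension operators and Korn's inequality are uniform in $\ep$.

Thus \eqref{dc1} holds and Theorem \ref{T1} applies. As in \cite[Section 3.1]{FKKS}, $\vue$ is bounded in $L^2(0,T;W^{1,2}(\Ome))$. Hence $\vc U\in L^2(0,T;W^{1,2}(\Omega))$, and \eqref{mm3} means that $\Div\vc U=0$ and $\vc U\cdot\vc n=0$.

The velocities are also bounded in $L^2(0,T;L^6(\Ome))$. By a choice of the compact set $K\subset\Omega$, we can make $\limsup_{\ep\to0}|B\cap(\Ome\cup\Omega)\setminus K|$ as small as we wish. The last assertion now follows from \eqref{mm2} and H\"older's inequality.
\end{proof}

\section{Persistent oscillations on domains with thin fibres}\label{ex}

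We prove Theorem \ref{T3}, so that $\ovr=1$ and $\ep=n^{-2}$, with $n$ large. For the pressure in question,
\begin{equation}\label{ex0}
p(\vr)-p(1)=(\vr-1)+(\gamma-1)\mathcal P(\vr),\qquad\mathcal P(\vr)\ge c(\vr-1)^2 .
\end{equation}

The construction is guided by the following picture. The fluid circulates through the hole of a solid torus, where thin fibres force it to follow prescribed streamlines. The stream tubes widen and narrow slightly, neighbouring tubes in opposite phase, and viscosity prevents them from sliding past each other. A displacement of the fluid then compresses some tubes and expands others, which creates a strong restoring force.

For each $n$ we choose, in this order, a cut-off function $\xi$, a large number $k$ and a small number $\ell$. Constants $c$ are independent of $n,\xi,k,\ell$. Constants $c_n$ may depend on $n,\xi,k$, but not on $\ell$.

\subsection{The domains}

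Let $\Gamma$ be the unit circle in the plane $x_3=0$, and let
\[
\vc v(x)=\frac1{4\pi}\oint_\Gamma\frac{\mathrm dx'\times(x-x')}{|x-x'|^3}
\]
be the velocity of the classical circular vortex filament. Away from $\Gamma$, this field is smooth, axisymmetric, solenoidal and irrotational. Its circulation around $\Gamma$ is one, and $\nabla^j\vc v=O(|x|^{-3-j})$ at infinity. On the open disc spanned by $\Gamma$ we have $\vc v=v_3\vc e_3$ with $v_3>0$.

The stream surfaces close to $\Gamma$ are smooth tori. We fix one of them and denote its exterior by $\Omega_0$. Then $\vc v\cdot\vc n=0$ on $\partial\Omega_0$.

The part of the spanning disc that lies in $\Omega_0$ is a smaller disc. We parametrize it radially by $y$ in a disc $D\subset\R^2$, in such a way that $v_3\,\mathrm dx_1\mathrm dx_2=\mathrm dy$. Let $\Phi(y,s)$ be the point reached from it after time $s$ along the flow of $\vc v$. For a small fixed $s_1>0$, the map $\Phi$ is a volume-preserving diffeomorphism on the closure of
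\[
\mathcal B=D\times(-2s_1,2s_1).
\]
It satisfies $\partial_s\Phi=\vc v\circ\Phi$ and maps the lateral boundary of $\mathcal B$ into $\partial\Omega_0$. We regard $s$ also as a function of $x\in\Phi(\mathcal B)$, and define the exterior domain
\[
\Omega'=\Omega_0\setminus\Phi(\overline D\times[-s_1,s_1]).
\]

Let $\omega\in\DC(-2s_1,2s_1)$ have integral one, and extend $\omega(s)\nabla s$ by zero to $\Omega_0$. Then $\vc v-\omega(s)\nabla s$ is irrotational and has no circulation around the torus. Hence
\begin{equation}\label{ex1}
\vc v=\omega(s)\nabla s+\nabla h_\omega,\qquad h_\omega\in C^\infty(\overline\Omega_0),\quad h_\omega=O(|x|^{-2}).
\end{equation}

\paragraph{Wavy streamlines.}
Fix $\alpha\in\DC(-s_1,s_1)$ with $\int(\alpha')^2=2$, and put $\omega_1=(\alpha')^2/2$. Choose $\xi\in\DC(D)$ with $0\le\xi\le1$ and $\|1-\xi^2\|_{L^2(D)}\le1/n$. Set
\[
G(y)=k^{-1}\xi(y)\sin(ky_1),\qquad g=\partial_{y_1}G .
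\]
As $k\to\infty$, we have $g\to0$ and $2g^2\to\xi^2$ weakly in $L^2(D)$. The embedding $W^{1,2}(\mathcal B)\subset L^2(\mathcal B)$ is compact. We can therefore fix $k$ so that $|G|\le1$, $|\nabla G|\le2$, and
\begin{equation}\label{ex2}
\Big|\int_{\mathcal B}w\,g\alpha''\Big|+\Big|\int_{\mathcal B}w\,(2g^2-\xi^2)\omega_1\Big|\le n^{-2}\|w\|_{W^{1,2}(\mathcal B)}\quad\text{for all }w\in W^{1,2}(\mathcal B).
\end{equation}

Define
\[
\Xi(y,s)=\Phi\Big(y_1+\frac1nG(y)\alpha(s),\,y_2,\,s\Big).
\]
For large $n$ this is a smooth diffeomorphism of $\mathcal B$ onto $\Phi(\mathcal B)$. It is bi-Lipschitz uniformly in $n$, agrees with $\Phi$ near $\partial\mathcal B$, and gives the same coordinate $s$. Its Jacobian is
\[
J=1+\frac1n\,g\alpha\in[\tfrac12,\tfrac32].
\]
From now on, scalar functions on $\mathcal B$ and on $\Phi(\mathcal B)$ are identified by means of $\Xi$.

Let $\vphi^0=(\partial_s\Xi)\circ\Xi^{-1}$ in $\Phi(\mathcal B)$ and $\vphi^0=\vc v$ elsewhere. The difference $\vphi^0-\vc v$ is smooth and compactly supported in $\Phi(\mathcal B)$. Using $\Div\vphi^0=\partial_sJ/J$, we find that
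\begin{equation}\label{ex3}
\|\vphi^0-\vc v\|_{W^{1,\infty}}\le\frac cn,\qquad\Div\vphi^0=\frac\psi n,\qquad\text{where }\psi=\frac{g\alpha'}J .
\end{equation}
The function $\psi\in\DC(\mathcal B)$ satisfies $|\psi|+|\partial_s\psi|\le c$ and
\begin{equation}\label{ex4}
J\partial_s\psi=g\alpha''-\frac{2g^2\omega_1}{nJ}.
\end{equation}

\paragraph{Fibres.}
Fix $f\in C^\infty(\R)$ with $f=1$ on $(-\infty,-1]$, $f'<0$ on $(-1,\infty)$, and $f(0)=0$. For small $\ell>0$, put
\[
\delta=e^{-1/\ell},\qquad z=(|s|-s_1)/\delta .
\]
Let $y^j$ be the points of $\ell\mathbb Z^2$ at distance less than $\ell$ from $\supp\xi$. There are at most $c\,\ell^{-2}$ of them. Define
\[
W_j=\{(y,s):|y-y^j|^2\le\delta^2f(z)\},\qquad\mathcal B_n=\mathcal B\setminus\bigcup_jW_j,\qquad\Omega_n=\Omega_0\setminus\bigcup_j\Xi(W_j).
\]
Each $W_j$ is a cylinder of radius $\delta$ with two smooth caps, and its cylindrical part is $\{z\le-1\}$. Thus $\Omega_n$ is a smooth exterior domain containing $\Omega'$.

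We take $\ell$ so small that the discs $\{|y-y^j|\le\ell\}$ lie in $D$, that $z<-1$ on $\supp\alpha$, and that
\begin{equation}\label{ex5}
|\mathcal B\setminus\mathcal B_n|\le n^{-4}.
\end{equation}
Each of the next three lemmas imposes one more upper bound on $\ell$.

\subsection{Uniform bounds}

The first lemma adapts a standard extension procedure from the homogenization of elastic bodies, cf.\ \cite{OSY}.

\begin{Lemma}\label{Lk}
For small $\ell$ there is a linear extension $\vu\mapsto\tilde\vu$ from $W^{1,2}(\Omega_n)$ to $W^{1,2}(\Omega_0)$ such that $\|\D\tilde\vu\|_{L^2(\Omega_0)}\le c\|\D\vu\|_{L^2(\Omega_n)}$.
\end{Lemma}

\begin{proof}
We extend across one fibre $W_j$. Cover $\{s:z<1\}$ by open intervals $I_i$ of length $4\delta$, such that consecutive intervals overlap in a length between $\delta$ and $2\delta$, and the two extreme ones are given by $-3<z<1$. Put
\[
Q_i^+=\Xi(\{|y-y^j|<2\delta\}\times I_i),\qquad Q_i=Q_i^+\cap\Omega_n .
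\]
After translation and dilation by $1/\delta$, the set $Q_i$ becomes $F(\hat Q)$, where $\hat Q$ is one of three fixed Lipschitz domains. The map $F$ is within $c_n\delta$, in $C^1$, of a linear map $L$ with $|L|+|L^{-1}|\le c$.

Let $\vc k_i$ be the $L^2(Q_i)$ projection of $\vu$ onto the conformal Killing fields. We claim that, for small $\ell$,
\begin{equation}\label{ex6}
\delta^{-1}\|\vu-\vc k_i\|_{L^2(Q_i)}+\|\nabla(\vu-\vc k_i)\|_{L^2(Q_i)}\le c\|\D\vu\|_{L^2(Q_i)}.
\end{equation}
If this failed, there would be maps $F_m\to L$ in $C^1$ and fields $\vu_m$ on $F_m(\hat Q)$, orthogonal to the Killing fields, with $\|\vu_m\|_{W^{1,2}}=1$ and $\|\D\vu_m\|_{L^2}\to0$. Apply \eqref{korn} and the compact embedding on $L(\hat Q)$ to $\vu_m\circ F_m\circ L^{-1}$. A subsequence converges in $W^{1,2}$ to a non-zero Killing field orthogonal to all Killing fields, which is impossible.

Using a Sobolev extension operator for $\hat Q$, extend $\vu-\vc k_i$ to $Q_i^+$ so that the bound \eqref{ex6} persists. Add $\vc k_i$ back and call the result $\vu_i$.

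The set $Q_i\cap Q_{i+1}$ contains a ball of radius comparable to $\delta$, and $\vc k_i-\vc k_{i+1}$ is a polynomial of degree at most two. Hence
\[
\|\vc k_i-\vc k_{i+1}\|_{L^2(Q_i^+\cup Q_{i+1}^+)}\le c\,\delta\|\D\vu\|_{L^2(Q_i\cup Q_{i+1})},
\]
and the gradient of this difference obeys the same bound without the factor $\delta$.

Let $\chi_i(s)$ be a partition of unity on $\{z\le1/2\}$ subordinate to the $I_i$, with $|\chi_i'|\le c/\delta$. Near the fibre, set $\tilde\vu=\sum_i\chi_i\vu_i$; this field coincides with $\vu$ outside the fibre. Since $\D\vc k_i=0$, the preceding estimates give
\[
\|\D\tilde\vu\|_{L^2(Q_i^+)}\le c\|\nabla(\tilde\vu-\vc k_i)\|_{L^2(Q_i^+)}\le c\|\D\vu\|_{L^2(Q_{i-1}\cup Q_i\cup Q_{i+1})}.
\]
It remains to sum the squares over all cells and all fibres.
\end{proof}

Let $(\vr,\vu)=(\vr_n,\vu_n)$ be a slip solution in $\Omega_n$ with data $(1,\vc v)$. Write $r=n^2(\vr-1)$ and $\vc V=\vr\vu$. Fix a ball $B$ containing the closures of the torus and of $\Phi(\mathcal B)$, and put
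\[
N(t)=1+\|\tilde\vu(t)\|_{W^{1,2}(\Omega_0\cap B)}+\|\D\vu(t)\|_{L^2(\Omega_n)}.
\]
We combine the energy inequality and \eqref{ex0} with Lemma \ref{Lk} and with \eqref{korn} on $\Omega_0\cap B$. This gives
\begin{equation}\label{ex7}
\int_0^TN^2\dt\le c,\qquad\operatorname*{ess\,sup}_t\big(\|r\|_{L^2(\Omega_n)}+\|\vr\|_{L^\gamma(\Omega_n\cap B)}\big)\le c .
\end{equation}

Let $(\hat\vu',\hat u_3)=(\nabla\Xi)^{-1}(\tilde\vu\circ\Xi)$ be the components of $\tilde\vu$ in the coordinates $(y,s)$. We have $\hat u_3=\tilde\vu\cdot\nabla s$, and the field $\nabla s$ does not depend on $n$. Therefore
\begin{equation}\label{ex8}
\|\hat u_3\|_{W^{1,2}(\mathcal B)}\le cN,\qquad\|\hat\vu'\|_{W^{1,2}(\mathcal B)}\le c_nN .
\end{equation}
The next lemma says that the fluid cannot cross the fibres.

\begin{Lemma}\label{Lp}
For small $\ell$, we have $n^2\int_{\mathcal B_n}\vr\,|\hat\vu'|\,|\nabla_y\psi|\,J\le N$ for a.a.\ $t$.
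\end{Lemma}

\begin{proof}
Let $D_\ell=\{|y|<\ell\}$, and let $\vc w\in W^{1,2}(D_\ell;\R^2)$ satisfy $\vc w\cdot y=0$ on $|y|=\delta$. Denote by $\overline{\vc w}(\rho)$ its mean over the circle $|y|=\rho$.

With $\vc e=y/|y|$, the vector $\frac12\overline{\vc w}(\delta)$ is the mean of $\big((\overline{\vc w}(\delta)-\vc w)\cdot\vc e\big)\vc e$ over $|y|=\delta$. The trace and Poincar\'e inequalities, which are scale invariant in this form, give
\[
|\overline{\vc w}(\delta)|\le c\|\nabla\vc w\|_{L^2(D_\ell)} .
\]
Radial integration gives $|\overline{\vc w}(\rho)-\overline{\vc w}(\delta)|\le c\,|\log(\rho/\delta)|^{1/2}\|\nabla\vc w\|_{L^2(D_\ell)}$. Adding Poincar\'e's inequality on circles, we conclude that
\[
\|\vc w\|_{L^2(D_\ell)}\le c\,\ell\log^{1/2}(\ell/\delta)\|\nabla\vc w\|_{L^2(D_\ell)}\le c\sqrt\ell\,\|\nabla\vc w\|_{L^2(D_\ell)} .
\]

By the condition $\vu\cdot\vc n=0$, this applies to $\hat\vu'(y^j+\cdot\,,s)$ for a.a.\ $s\in\supp\alpha$. The discs $y^j+D_\ell$ cover $\supp\xi$ with bounded overlap, so $\|\hat\vu'\|_{L^2(\supp\psi)}\le c_n\sqrt\ell\,N$. By \eqref{ex7}, the quantity to be estimated is at most $c_n\sqrt\ell\,N$.
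\end{proof}

\subsection{A test function}

The field $\vphi^0$ is tangent to $\partial\Omega_n$ except on the caps of the fibres, where it has to be corrected. Since $\gamma>3$, we can fix $q\in(2,3)$ with $\frac1\gamma+\frac13+\frac1q\le1$.

\begin{Lemma}\label{Lw}
For small $\ell$ there is $\vc w\in C^\infty(\overline\Omega_n)$, supported in $\Phi(\mathcal B)$, such that $\vphi=\vphi^0+\vc w$ is tangent to $\partial\Omega_n$ and
\[
\|\vc w\|_{W^{1,q}(\Omega_n)}+\|\Div\vc w\|_{L^\infty(\Omega_n)}\le n^{-2}.
\]
\end{Lemma}

\begin{proof}
Fix smooth functions $\chi$ and $\kappa$ such that $\chi=1$ on $[0,1/4]$, $\chi=0$ on $[1/3,\infty)$, $\kappa=1$ on $(-\infty,0]$, and $\kappa=0$ on $[1,\infty)$. Near $W_j$, use $y^j$ as the origin of $y$, and define outside $W_j$
\begin{gather*}
\theta=\frac{\chi(|y|/\ell)\,\kappa(z)}{\delta^{-2}|y|^2+1-f(z)},\\
\hat{\vc w}=-\curl\Big(\frac\theta2\,\vc e_3\times y\Big)=-\Big(\theta+\frac12y\cdot\nabla_y\theta\Big)\vc e_3+\frac12\partial_s\theta\;y .
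\end{gather*}
The denominator is at least $\max\{1,\delta^{-2}|y|^2\}$. The supports belonging to different fibres are disjoint, and we use $\hat{\vc w}$ also for the sum over $j$.

On $\partial W_j$ we have $\theta=1$. Thus $\vc e_3+\hat{\vc w}=\curl\big(\frac12(1-\theta)\vc e_3\times y\big)$ is the curl of a field vanishing on $\partial W_j$, and so it is tangent to $\partial W_j$. We set $\vc w=(\nabla\Xi\,\hat{\vc w})\circ\Xi^{-1}$. Then $\vphi$ is tangent to $\partial\Omega_n$.

For $z\le-1$ we have $\theta=\chi\delta^2|y|^{-2}$, and only the derivative of the cut-off contributes to $\hat{\vc w}$. Hence $|\hat{\vc w}|+|\nabla\hat{\vc w}|\le c\,\delta^2\ell^{-3}$ there. For $|z|\le1$, differentiation gives $|\hat{\vc w}|+|\nabla\hat{\vc w}|\le c/(\delta+|y|)$. Since $q>2$, each cap contributes at most $c\,\delta^{3-q}$ to the $q$-th power of the norm. Therefore
\[
\|\vc w\|_{W^{1,q}(\Omega_n)}^q\le c_n\big(\ell^{-2}\delta^{3-q}+(\delta^2\ell^{-3})^q\big).
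\]
Moreover, $\Div\vc w=\hat{\vc w}\cdot\nabla J/J$, and $\nabla J$ is supported in $\{z<-1\}$. Hence $|\Div\vc w|\le c_n\delta^2\ell^{-3}$. Both bounds tend to zero with $\ell$, because $q<3$ and $\delta=e^{-1/\ell}$.
\end{proof}

We now fix $\ell$, which completes the definition of $\Omega_n$. By \eqref{ex3}, Lemma \ref{Lw} and H\"older's inequality,
\begin{equation}\label{ex9}
\Big|\int_{\Omega_n}\vc V\cdot(\vphi-\vc v)\dx\Big|\le\|\vr\|_{L^3(\Omega_n\cap B)}\|\vu\|_{L^6(\Omega_n\cap B)}\|\vphi-\vc v\|_{L^2(\Omega_n)}\le\frac{cN}n .
\end{equation}

\subsection{A harmonic oscillator}

With $h=h_{\omega_1}$ from \eqref{ex1}, define
\[
a(t)=\int_{\Omega_n}\vc V\cdot\vphi\dx,\qquad b(t)=\int_{\Omega_n}r\Big(\psi-\frac hn\Big)\dx .
\]
The functions $\vphi$ and $h$, together with their gradients, belong to $L^2\cap L^\infty$. After a cut-off at infinity and subtraction of the constants $1$ and $p(1)$, they are admissible in \eqref{m4} and \eqref{m3}. Thus $a$ and $b$ agree a.e.\ with absolutely continuous functions, and
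\[
b(0)=0,\qquad a(0)=\int_{\Omega_n}\vc v\cdot\vphi\dx\ \longrightarrow\ a_0:=\int_{\Omega_0}|\vc v|^2\dx>0\quad\text{as }n\to\infty .
\]

\begin{Lemma}\label{Lo}
For a.a.\ $t$, we have $|a'-nb|+|b'+na|\le c\,(N+N^2/n)$.
\end{Lemma}

\begin{proof}
By \eqref{m4}, \eqref{ex0} and \eqref{ex3},
\[
a'=\int_{\Omega_n}(\vr\vu\otimes\vu-\mu\D\vu):\nabla\vphi\dx+\int_{\Omega_n}\Big(n^2r+(\gamma-1)\frac{\mathcal P(\vr)}{\ep^2}\Big)\Big(\frac\psi n+\Div\vc w\Big)\dx .
\]
The viscous term is $O(N)$. The convective term with $\nabla\vphi^0$ is bounded by the kinetic energy. The convective term with $\nabla\vc w$ is at most
\[
c\,\|\vr\|_{L^\gamma(\Omega_n\cap B)}\|\vu\|_{L^6(\Omega_n\cap B)}^2\|\nabla\vc w\|_{L^q}\le cN^2/n .
\]
The last integral in the formula for $a'$ equals $n\int r\psi+O(1)=nb+\int rh+O(1)=nb+O(1)$. This proves the estimate for $a'$.

By \eqref{m3},
\begin{equation}\label{ex10}
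b'=n^2\int_{\Omega_n}\vc V\cdot\nabla\psi\dx-n\int_{\Omega_n}\vc V\cdot\nabla h\dx .
\end{equation}
We write the first term in the coordinates $(y,s)$ and use $\vr=1+n^{-2}r$:
\[
n^2\int_{\Omega_n}\vc V\cdot\nabla\psi\dx=n^2\int_{\mathcal B_n}\vr\,\hat\vu'\cdot\nabla_y\psi\,J+\int_{\mathcal B_n}r\,\hat u_3J\partial_s\psi+n^2\int_{\mathcal B_n}\hat u_3J\partial_s\psi .
\]
The first two terms on the right are $O(N)$, by Lemma \ref{Lp} and by \eqref{ex7}, \eqref{ex8}. In the third, \eqref{ex5} allows us to replace $\mathcal B_n$ by $\mathcal B$ with an error $O(N)$. By \eqref{ex4}, it then becomes
\[
n^2\int_{\mathcal B}\hat u_3\,g\alpha''-n\int_{\mathcal B}\hat u_3\,\frac{2g^2\omega_1}J=-n\int_{\mathcal B}\hat u_3\,\omega_1+O(N).
\]
Here we used \eqref{ex2}, \eqref{ex8}, and the bounds $|J-1|\le c/n$ and $\|1-\xi^2\|_{L^2}\le1/n$. On the other hand, by \eqref{ex5} and \eqref{ex7},
\[
n\int_{\Omega_n}\vc V\cdot\omega_1\nabla s\dx=n\int_{\mathcal B_n}\vr\,\hat u_3\,\omega_1J=n\int_{\mathcal B}\hat u_3\,\omega_1+O(N).
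\]
Inserting these relations in \eqref{ex10}, and using \eqref{ex1} and \eqref{ex9}, we arrive at
\[
b'=-n\int_{\Omega_n}\vc V\cdot(\omega_1\nabla s+\nabla h)\dx+O(N)=-n\int_{\Omega_n}\vc V\cdot\vc v\dx+O(N)=-na+O(N).\qedhere
\]
\end{proof}

The lemma bounds the derivative of $e^{\ii nt}(a+\ii b)$ by $c(N+N^2/n)$. Integrating and using \eqref{ex7}, we get
\begin{equation}\label{ex11}
|a(t)-a_0\cos nt|\le c\sqrt t+o(1)\quad\text{as }n\to\infty,\ \text{uniformly in }t .
\end{equation}

\subsection{Failure of strong convergence}

It remains to show that the oscillation \eqref{ex11} is visible on every ball in $\Omega'$. Fix $t_0<T$ with $c\sqrt{t_0}\le a_0/4$, where $c$ is the constant in \eqref{ex11}. Fix also $0\le\eta\in\DC(0,t_0)$ with integral one. We extend $\vc V_n=\vr_n\vu_n$ by zero to $\Omega_0$.

By \eqref{ub1} and \eqref{ub2}, any subsequence has a further subsequence for which there is $\vc W\in L^2(\Omega_0)$ with
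\[
\int_0^T\eta(t)\cos(nt)\int_{\Omega_0}\vc V_n\cdot\vc f\dx\dt\to\int_{\Omega_0}\vc W\cdot\vc f\dx\quad\text{for all }\vc f\in(L^2\cap L^\infty)(\Omega_0).
\]
By \eqref{ex9} and \eqref{ex11},
\begin{equation}\label{ex12}
\int_{\Omega_0}\vc W\cdot\vc v\dx\ge\frac{a_0}4 .
\end{equation}

Let $\phi\in\DC(\Omega')$, or let $\phi=h_\omega$ be any of the functions in \eqref{ex1}. The continuity equation gives
\[
\int_0^T\eta\cos(nt)\int_{\Omega_n}\vc V_n\cdot\nabla\phi\dx\dt=-n^{-2}\int_0^T(\eta\cos nt)'\int_{\Omega_n}r_n\phi\dx\dt=O(1/n).
\]
Hence $\int_{\Omega_0}\vc W\cdot\nabla\phi\dx=0$. Next, let $\vsig\in\DC(\Omega')$ be solenoidal. By Lemma \ref{Lae}, $\int\vc V_n\cdot\vsig\dx$ is bounded in $W^{1,2}(0,T)$, and an integration by parts in time gives $\int\vc W\cdot\vsig\dx=0$. Thus $\vc W$ is solenoidal and irrotational in $\Omega'$, and in particular analytic there.

Choose $\omega_2\in\DC(s_1,2s_1)$ with integral one. The field $\omega_2(s)\nabla s$ vanishes in $\Omega_0\setminus\Omega'$. By \eqref{ex1} and \eqref{ex12},
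\[
\int_{\Omega'}\vc W\cdot\omega_2\nabla s\dx=\int_{\Omega_0}\vc W\cdot\vc v\dx>0 .
\]
Since $\Omega'$ is connected, $\vc W$ cannot vanish identically on any ball $K\subset\Omega'$.

Suppose that a subsequence of $\vu_n$ converged in $L^2((0,T)\times K)$. Then $\vc V_n$ would converge in $L^1((0,T)\times K)$ by \eqref{ex7}. The Riemann--Lebesgue lemma would give $\vc W=0$ in $K$, a contradiction. This proves Theorem \ref{T3}. \qed

\end{document}
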